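\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb, amsthm, mathtools, a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\hD}{\widehat{\Delta}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Polyptych lattices and marked order polytopes]{Polyptych lattices and toric varieties of marked order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
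\keywords{polyptych lattice, marked chain-order polytope, Hibi variety, toric degeneration, Newton--Okounkov body, Cox ring}

\begin{abstract}
The transfer maps between the marked chain-order polytopes of a marked poset form a polyptych lattice.
For a class of marked posets containing the Gelfand--Tsetlin posets, Fujita--Higashitani gave a detropicalization of it, and a projective variety with polynomial Cox ring that degenerates to the toric variety of each of these polytopes.
We give a short proof of their results by writing the adapted basis as explicit rational functions.
The formula shows that the projective variety is itself the toric variety of the marked order polytope, and it yields a detropicalization for every graded marked poset.
We also correct two of their general statements in cases that do not include the Gelfand--Tsetlin posets.
\end{abstract}
\maketitle
\tableofcontents

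\section{Introduction}

The marked chain-order polytopes of a marked poset are integral polytopes indexed by the subsets of its unmarked part.
They go back to the order and chain polytopes of Stanley \cite{Sta} and to the marked versions of Ardila--Bliem--Salazar \cite{ABS}.
The whole family, and the piecewise-affine transfer maps between its members, are due to Fang--Fourier \cite{FF} and Fang--Fourier--Litza--Pegel \cite{FFLP}.
For the Gelfand--Tsetlin poset of type $A$, they occur as Newton--Okounkov bodies of flag varieties by the work of Fujita \cite{Fuj} and Makhlin \cite{Mak}.

Escobar--Harada--Manon \cite{EHM} call a family of lattices glued by piecewise-linear bijections a polyptych lattice, and they obtain toric degenerations from a suitable algebra attached to it, a detropicalization (see \cite{EHM2} for recent examples).
Fujita--Higashitani \cite{FH2} applied this theory to the transfer maps.
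They construct a strict dual of the polyptych lattice, define an algebra by generators and relations, show that it is a smooth factorial domain with a valuation, and then invoke the compactification theorems of \cite{EHM}; the Cox ring requires a further computation.
This is carried out for the Gelfand--Tsetlin poset of type $C$, and the general case is left to a remark.
Here we derive their three main theorems from one product formula.
Strict duality, smoothness and factoriality play no role, and we take only definitions from \cite{EHM}.

We now fix the notation needed for the statements.
Let $(\Pi, \Pi^\ast, \lambda)$ be a marked poset with integral marking, and put $P \coloneqq \Pi \setminus \Pi^\ast$.
For $x \in \R^\Pi$, $q \in P$ and $\cC \subseteq P$, define $h_q(x) \in \R$ and $\mu_\cC(x) \in \R^P$ by
\[
h_q(x) \coloneqq \max\{x_p \mid p \lessdot q\}, \qquad
\mu_\cC(x)_q \coloneqq
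\begin{cases}
x_q - h_q(x) &\text{if}\ q \in \cC,\\
x_q &\text{if}\ q \notin \cC,
\end{cases}
\]
where $p \lessdot q$ means that $q$ covers $p$.
We embed $\Z^P$ in $\Z^\Pi$ by giving the marked coordinates the value $0$, and write $e_p$ for the unit vectors.
For $T \subseteq P$, let $\cM^T$ be the polyptych lattice whose underlying set is $\Z^P$ and whose charts are the bijections $\mu_\cC \colon \Z^P \to \Z^P$ with $\cC \subseteq T$.
The polyptych lattice of \cite{FH2} is $\cM \coloneqq \cM^P$.

Suppose that $\Pi$ is graded, with rank function $r$.
Let $Q$ be the set of $q \in P$ that cover at least two elements, not all of them marked.
The class of marked posets in question is given by the following condition.
\begin{enumerate}
\item[($\spadesuit$)] $\Pi$ is partitioned into sequences $(p_1, \ldots, p_{\ell+1})$, $\ell \geq 0$, of elements of equal rank, called \emph{rows}, such that $p_1, \ldots, p_\ell$ are unmarked and $q \mapsto \{p \mid p \lessdot q\}$ is a bijection from $Q$ onto the set of all pairs $\{p_k, p_{k+1}\}$ of neighbors in a row.
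\end{enumerate}
This is the condition ($\spadesuit$) of \cite{FH2}, except that we also allow an unmarked element to cover several marked elements and nothing else.
When a row is given, $q_k \in Q$ denotes the element corresponding to $\{p_k, p_{k+1}\}$.
Let $\Bbbk$ be an algebraically closed field of any characteristic.
For an unmarked element $p = p_k$ of a row, put
\[
\hat{e}_p \coloneqq e_{p_1} + \cdots + e_{p_k}, \qquad
Z_p \coloneqq X_{p_{k-1}} Y_{p_k}, \qquad
g_p \coloneqq
\begin{cases}
X_p Y_p - 1 - Z_{q_k} &\text{if}\ k \leq \ell,\\
X_p Y_p - 1 &\text{if}\ k = \ell+1,
\end{cases}
\]
where $X_{p_0} \coloneqq 1$.
The algebra of \cite{FH2} is
\[\cA \coloneqq \Bbbk[X_p, Y_p \mid p \in P]/(g_p \mid p \in P).\]
Let ${\bf B}$ be the set of monomials $b = \prod_p X_p^{a_p} Y_p^{b_p}$ divisible by no $X_p Y_p$, and let $\overline{\bf B} = \{\overline{b} \mid b \in {\bf B}\}$ be its image in $\cA$.
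The assignment $b \mapsto m_b \coloneqq \sum_p (a_p - b_p) \hat{e}_p$ is a bijection ${\bf B} \to \Z^P$.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{FH2}}]\label{t:1}
Assume $(\spadesuit)$.
Then $\overline{b} \mapsto m_b$ induces a valuation with which $\cA$ is a detropicalization of $\cM^Q$ having $\overline{\bf B}$ as a convex adapted basis.
The same assertion holds with $\cM$ in place of $\cM^Q$ if and only if
\begin{enumerate}
\item[$(\clubsuit)$] every unmarked element covering an element of $Q$ belongs to $Q$.
\end{enumerate}
\end{thm}

The Gelfand--Tsetlin posets of types $A$ and $C$ satisfy ($\clubsuit$).
In \cite{FH2} the assertion for $\cM$ is stated without this condition, and in that form it is false (Example \ref{e:counter}).
Theorem \ref{t:1} proves it in every case in which it is true.
In the remaining cases one can either keep $\cA$ and discard some charts, as above, or keep $\cM$ and modify $\cA$: by Theorem \ref{t:detrop}, $\cM$ has a detropicalization for every graded marked poset.
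The next two theorems do not require ($\clubsuit$).

Let $\Delta_\cC \subseteq \R^P$ be the marked chain-order polytope with chain part $\cC$, so that $\Delta_\emptyset$ is the marked order polytope.
Suppose that we are given a vector $u$ as follows.
\begin{enumerate}
\item[($\dagger$)] $u \in \Z^\Pi$ extends $\lambda$, the value $u_p$ depends only on $r(p)$, and $u|_P$ lies in the interior of $\Delta_\emptyset$.
\end{enumerate}
Put $\hD_\cC \coloneqq \Delta_\cC - \mu_\cC(u)$ and
\[
\cA^{\hD} \coloneqq \bigoplus_{k \geq 0} \Span_\Bbbk \{\overline{b}\, t^k \mid m_b \in k \hD_\emptyset\} \subseteq \cA[t].
\]

\begin{thm}[{cf.\ \cite[Theorem 1.2]{FH2}}]\label{t:2}
Assume $(\spadesuit)$ and $(\dagger)$.
\begin{enumerate}
\item[(1)] $\cA^{\hD}$ is a subalgebra of $\cA[t]$, and $X_\cA(\hD) \coloneqq \Proj(\cA^{\hD})$ is isomorphic to the toric variety of $\Delta_\emptyset$. In particular it is a normal projective variety. It has $\Spec(\cA)$ as an open subvariety.
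\item[(2)] For every $\cC \subseteq P$, the variety $X_\cA(\hD)$ has $\hD_\cC$ as a Newton--Okounkov body, and it degenerates flatly to the normal projective toric variety of $\hD_\cC$.
\end{enumerate}
\end{thm}

Let $P^{\rm top}$ be the set of unmarked elements that are covered by a marked element.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{FH2}}]\label{t:3}
Assume $(\spadesuit)$ and $(\dagger)$.
Then the Cox ring of $X_\cA(\hD)$ is a polynomial ring in $|Q| + |P| + |P^{\rm top}|$ variables.
\end{thm}

The number given in \cite{FH2} is $|P| - U_\cM + L_\cM$.
Here $U_\cM$ counts the rows with no marked element, so $|P| - U_\cM = |Q|$, and $L_\cM - |P|$ counts the pairs $p \lessdot a$ with $p \in P$ and $a \in \Pi^\ast$.
The two numbers agree unless an unmarked element is covered by several marked ones, in which case $L_\cM$ counts one facet repeatedly.

The formula behind all three theorems is
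\begin{equation}\label{eq:theta}
\theta^T_x \coloneqq \prod_{q \in P} z_q^{x_q} \prod_{q \in T} (1 + z_q^{-1})^{h_q(x)} \in \Bbbk(z_q \mid q \in P) \qquad (x \in \Z^\Pi).
\end{equation}
For $q \in T$, this function has degree $x_q$ in $z_q$ and order $x_q - h_q(x)$ at $z_q = 0$, so it records every chart at once.
In the variables $1 + z_q$, the same functions give a second basis of the Ehrhart ring of $\Delta_\emptyset$.

Several ideas are borrowed from earlier work.
The binomial factors in \eqref{eq:theta} are modeled on algebraic mutations \cite{ACGK}, and bases with a prescribed leading exponent in every chart are familiar from cluster theory \cite{GHKK}.
Transfer maps were factored into combinatorial mutations by Higashitani \cite{Hig} and Fujita--Higashitani \cite{FH1}, and Ilten \cite{Ilt} placed the toric varieties on the two sides of a mutation in one flat family.
Pabiniak--Tolman \cite{PT} degenerate one toric variety to another by a binomial change of coordinates that slides lattice points.
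The Rees algebra in Section \ref{ss:degeneration} is the standard one (see \cite{And}), and composing a semialgebra-valued valuation with points comes from \cite{EHM}.
It was also known that the toric varieties of the order and chain polytopes have a common monomial degeneration (see \cite{FM}); Theorem \ref{t:degeneration} shows that the first degenerates to the second.

Section 2 collects the definitions.
Section 3 studies the functions \eqref{eq:theta} without assuming ($\spadesuit$).
In Section 4 we identify $\overline{\bf B}$ with these functions and deduce Theorems \ref{t:1}--\ref{t:3}.
Section 5 specializes to the Gelfand--Tsetlin posets.

\section{Basic definitions on marked posets and polyptych lattices}

\subsection{Polytopes and toric varieties}

A \emph{marked poset} $(\Pi, \Pi^\ast, \lambda)$ consists of a finite poset $\Pi$, a subset $\Pi^\ast$ containing its minimal and maximal elements, and an order-preserving map $\lambda \colon \Pi^\ast \to \Z$.
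It is \emph{graded} if all maximal chains of $\Pi$ have the same length.
For $\cC \subseteq P$, the polytope $\Delta_\cC \subseteq \R^P$ is cut out by $x_p \geq 0$ for $p \in \cC$ and by
\[x_{c_1} + \cdots + x_{c_j} \leq x_b - x_a\]
for all chains $a \lessdot c_1 \lessdot \cdots \lessdot c_j \lessdot b$ with $j \geq 0$, $c_i \in \cC$ and $a, b \notin \cC$, where $x_c$ is read as $\lambda_c$ for $c \in \Pi^\ast$.
For $k \in \Z_{\geq 0}$, put
\[\cO_k \coloneqq \{x \in \Z^\Pi \mid x\ \text{is order-preserving and}\ x|_{\Pi^\ast} = k\lambda\}.\]
A vector $x$ is recovered from $\mu_\cC(x)$ and $x|_{\Pi^\ast}$ by working upward through $\Pi$.
Hence $\mu_\cC$ maps the set of $x \in \Z^\Pi$ with prescribed marked coordinates bijectively onto $\Z^P$.

\begin{thm}[{see \cite[Theorem 2.1, Proposition 2.4 and Corollary 2.5]{FFLP}}]\label{t:transfer}
The polytope $\Delta_\cC$ is integral, and $\mu_\cC(\cO_k) = k\Delta_\cC \cap \Z^P$ for all $k \in \Z_{\geq 0}$.
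\end{thm}

The \emph{Ehrhart ring} $\Bbbk[\Delta]$ of an integral polytope $\Delta \subseteq \R^P$ is spanned by the monomials $z^n s^k$ with $n \in k\Delta \cap \Z^P$ and is graded by $k$.
It is finitely generated, and $X(\Delta) \coloneqq \Proj(\Bbbk[\Delta])$ is the normal projective toric variety of $\Delta$, of dimension $\dim \Delta$ (see \cite[Section 7.1]{CLS}).
The Cox ring of $X(\Delta)$ is a polynomial ring with one variable for each facet of $\Delta$ \cite{Cox}.

Let $X = \Proj(R)$ be a projective variety of dimension $d$, and $0 \neq \sigma \in R$ an element of degree $1$.
The \emph{Newton--Okounkov body} of $X$ for $\sigma$ and a surjective valuation $\fv \colon \Bbbk(X)^\times \to \Z^d$ is the closure of the set of all $\fv(f/\sigma^k)/k$, where $0 \neq f \in R$ is homogeneous of degree $k > 0$.

\subsection{Points and detropicalizations}

We spell out the notions of \cite{EHM} for $\cM^T$; see also \cite[Section 2]{FH2}.
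For $m, m' \in \Z^P$, their sum in the chart $\cC$ is the element $m +_\cC m' \in \Z^P$ with $\mu_\cC(m +_\cC m') = \mu_\cC(m) + \mu_\cC(m')$.

\begin{defi}[{\cite[Definition 3.1]{EHM}}]
A function $\varphi \colon \Z^P \to \Z$ is a \emph{point} of $\cM^T$ if $\varphi(km) = k\varphi(m)$ for $k \in \Z_{\geq 0}$ and
\begin{equation}\label{eq:point}
\varphi(m) + \varphi(m') = \min_{\cC \subseteq T} \varphi(m +_\cC m') \qquad (m, m' \in \Z^P).
\end{equation}
\end{defi}

The canonical semialgebra $S_{\cM^T}$ consists of the formal sums $\bigoplus_{m \in F} m$ over finite sets $F \subseteq \Z^P$, the empty sum being $\infty$.
Two sums are identified when the sets have the same point-convex hull, which is the intersection of the half-spaces $\{\varphi \geq \min_F \varphi\}$ over all points $\varphi$.
Equivalently, they are identified when every point has the same minimum on both sets.
The addition $\oplus$ is induced by union, and the multiplication $\star$ is the distributive extension of $m \star m' \coloneqq \bigoplus_{\cC \subseteq T} (m +_\cC m')$.
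One writes $\alpha \leq \beta$ if $\alpha \oplus \beta = \alpha$.

We extend a point to $S_{\cM^T}$ by $\varphi(\bigoplus_{m \in F} m) \coloneqq \min_F \varphi$.
Then the points separate the elements of $S_{\cM^T}$, and \eqref{eq:point} gives
\begin{equation}\label{eq:star}
\varphi(\alpha \star \beta) = \varphi(\alpha) + \varphi(\beta).
\end{equation}

\begin{defi}[{\cite[Definitions 6.3 and 6.5]{EHM}}]\label{d:detrop}
A \emph{valuation} from a $\Bbbk$-algebra $A$ to $S_{\cM^T}$ is a map $\nu$ with $\nu^{-1}(\infty) = \{0\}$ and
\[\nu(fg) = \nu(f) \star \nu(g), \qquad \nu(f+g) \geq \nu(f) \oplus \nu(g), \qquad \nu(cf) = \nu(f) \quad (c \in \Bbbk^\times).\]
The pair $(A, \nu)$ is a \emph{detropicalization} of $\cM^T$ if $A$ is a Noetherian domain of Krull dimension $|P|$ and $\nu$ attains every $m \in \Z^P$.
A $\Bbbk$-basis of $A$ is \emph{convex adapted} if $\nu$ maps it into $\Z^P$ and $\nu(\sum_i c_i b_i) = \bigoplus_i \nu(b_i)$ for distinct basis elements $b_i$ and $c_i \in \Bbbk^\times$.
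\end{defi}

\section{Relation with toric varieties of marked order polytopes}

In this section $(\Pi, \Pi^\ast, \lambda)$ is any marked poset unless otherwise stated.
We fix $T \subseteq P$, and write $K \coloneqq \Bbbk(z_q \mid q \in P)$ and $\theta_x \coloneqq \theta^T_x$.

\subsection{Leading exponents and Ehrhart rings}

For $w \in \Z^P$, put
\[\cC(w) \coloneqq \{q \in T \mid w_q > 0\}, \qquad \varphi_w(x) \coloneqq \langle w, \mu_{\cC(w)}(x) \rangle.\]
Order the group $\Z^P$ by the value of $\langle w, \cdot \rangle$, and break ties by the opposite of a fixed lexicographic order.
Taking the smallest exponent of a Laurent polynomial defines a valuation $\fv_w \colon K^\times \to \Z^P$, and $v_w \coloneqq \langle w, \fv_w(\cdot) \rangle$ is a valuation with values in $\Z$.

\begin{lem}\label{l:leading}
Let $F \subseteq \Z^\Pi$ be a nonempty finite set of vectors with the same marked coordinates, and $f = \sum_{x \in F} c_x \theta_x$ with $c_x \in \Bbbk^\times$.
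Then $f \neq 0$ and
\[\fv_w(f) = \min_{x \in F} \mu_{\cC(w)}(x), \qquad v_w(f) = \min_{x \in F} \varphi_w(x).\]
\end{lem}

\begin{proof}
The value $\fv_w(1 + z_q^{-1})$ is $-e_q$ if $w_q > 0$, and $0$ otherwise.
Thus $\fv_w(\theta_x) = \mu_{\cC(w)}(x)$.
These values are distinct for $x \in F$, so the smallest one is the value of $f$.
\end{proof}

Put $R_k^T \coloneqq \Span_\Bbbk\{\theta_x \mid x \in \cO_k\}$ and $R^T \coloneqq \bigoplus_{k \geq 0} R_k^T s^k \subseteq K[s]$.

\begin{prop}\label{p:Ehrhart}
Let $y_q \coloneqq 1 + z_q$ for $q \in T$, and $y_q \coloneqq z_q$ for $q \in P \setminus T$.
Then $R_k^T$ is the span of the monomials $y^n \coloneqq \prod_{q \in P} y_q^{n_q}$ with $n \in \cO_k$.
In particular, $R^T$ is a graded algebra isomorphic to $\Bbbk[\Delta_\emptyset]$.
\end{prop}

\begin{proof}
Let $x \in \cO_k$. Then $x_q - h_q(x) \geq 0$ for all $q \in P$, and
\[\theta_x = \prod_{q \in T} y_q^{h_q(x)} (y_q - 1)^{x_q - h_q(x)} \prod_{q \in P \setminus T} y_q^{x_q}.\]
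Hence every monomial $y^n$ occurring in $\theta_x$ satisfies $h_q(x) \leq n_q \leq x_q$ for all $q \in P$.
Put $n_a \coloneqq x_a$ for $a \in \Pi^\ast$.
For every cover $p \lessdot q$ in $\Pi$ we obtain $n_p \leq x_p \leq n_q$, so $n \in \cO_k$.
This proves one inclusion.
Both spaces have dimension $|\cO_k|$ by Lemma \ref{l:leading}, so they are equal.
\end{proof}

\begin{ex}
Let $\Pi^\ast$ consist of a minimum marked $0$ and a maximum marked $1$, and let $T = P$.
Then $\cO_1$ is the set of indicator vectors of the filters $F$ of $P$, and the function attached to $F$ is
\[\prod_{q \in \min F} z_q \prod_{q \in F \setminus \min F} (1 + z_q).\]
Its highest term gives the vertex $F$ of the order polytope, and its lowest term gives the vertex $\min F$ of the chain polytope.
\end{ex}

\subsection{Newton--Okounkov bodies and toric degenerations}\label{ss:degeneration}

\begin{thm}\label{t:degeneration}
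Let $\cC \subseteq P$.
There is a flat projective family over $\Spec(\Bbbk[\tau])$ whose fiber over $0$ is $X(\Delta_\cC)$ and whose other closed fibers are $X(\Delta_\emptyset)$.
If $\dim \Delta_\emptyset = |P|$ and $u \in \cO_1$, then $\Delta_\cC - \mu_\cC(u)$ is a Newton--Okounkov body of $X(\Delta_\emptyset) = \Proj(\Bbbk[\Delta_\emptyset])$.
\end{thm}

\begin{proof}
Take $T = P$, and identify $\Bbbk[\Delta_\emptyset]$ with $R \coloneqq R^P$ by Proposition \ref{p:Ehrhart}.
Let $w_q \coloneqq 1$ for $q \in \cC$ and $w_q \coloneqq -1$ otherwise, so that $\cC(w) = \cC$.
By Lemma \ref{l:leading} and Theorem \ref{t:transfer},
\[\fv_w(R_k^P \setminus \{0\}) = k\Delta_\cC \cap \Z^P.\]
If $\dim \Delta_\emptyset = |P|$, then $K$ is the function field of $\Proj(R)$, and the second assertion follows with $\sigma = \theta_u s$.

Let $\cR \subseteq R[\tau^{\pm 1}]$ be the Rees algebra of $v_w$, spanned by the elements $\tau^{-j} f s^k$ with $0 \neq f \in R_k^P$ and $v_w(f) \geq j$.
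By Lemma \ref{l:leading}, it is a free $\Bbbk[\tau]$-module with basis
\[\tau^{-\varphi_w(x)} \theta_x s^k \qquad (k \geq 0,\ x \in \cO_k),\]
and $\cR[\tau^{-1}] = R[\tau^{\pm 1}]$.
The substitution $z_q \mapsto \tau^{w_q} z_q$ turns the displayed element into
\[z^{\mu_\cC(x)} s^k \prod_{q \in P} (1 + \tau z_q^{w_q})^{h_q(x)}.\]
Setting $\tau = 0$ afterward, we get a ring homomorphism that maps the basis of $\cR$ bijectively onto the monomial basis of $\Bbbk[\Delta_\cC]$.
Therefore $\cR/\tau\cR \simeq \Bbbk[\Delta_\cC]$.
For each $k$, the exponents of $\tau$ in the degree $k$ part of $\cR$ are bounded below.
By the graded Nakayama lemma, finitely many basis elements whose images generate $\Bbbk[\Delta_\cC]$ therefore generate $\cR$ over $\Bbbk[\tau]$.
Thus $\Proj(\cR)$, taken for the grading by $k$, is the required family.
\end{proof}

\subsection{Spaces of points}

\begin{prop}\label{p:points}
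The points of $\cM^T$ are exactly the functions $\varphi_w$ on $\Z^P$ with $w \in \Z^P$.
\end{prop}

\begin{proof}
For $n = m +_\cC m'$ and $q \in P$, put $\delta_q \coloneqq h_q(m) + h_q(m') - h_q(n)$.
By definition,
\begin{equation}\label{eq:sum}
n_q = m_q + m'_q \quad \text{if}\ q \notin \cC, \qquad n_q = m_q + m'_q - \delta_q \quad \text{if}\ q \in \cC.
\end{equation}
If $n_p \leq m_p + m'_p$ for all $p \lessdot q$, then $\delta_q \geq 0$, and hence $n_q \leq m_q + m'_q$.
Working upward, we find $\delta_q \geq 0$ for all $q \in P$.

We now use induction on $|P|$, the case $P = \emptyset$ being trivial.
Let $q$ be maximal in $P$, so that no $h_p$ with $p \in P$ involves the $q$-th coordinate.
Let $\cM'$ be the polyptych lattice for $P \setminus \{q\}$ and $T \setminus \{q\}$, obtained by declaring $q$ marked.
Forgetting the $q$-th coordinate turns $+_\cC$ into the addition $+_{\cC \setminus \{q\}}$ of $\cM'$.

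Since $m +_\cC e_q = m + e_q$ for all $\cC$, a point $\varphi$ satisfies $\varphi(m + e_q) = \varphi(m) + \varphi(e_q)$.
Hence it has the form
\[\varphi = \psi + \varphi', \qquad \psi(m) \coloneqq w_q m_q - w_q^+ h_q(m),\]
where $w_q \in \Z$, the function $\varphi'$ does not depend on $m_q$, and $w_q^+$ stands for $\max\{w_q, 0\}$ if $q \in T$ and for $0$ otherwise.
As $\psi$ is the $q$-th summand of $\varphi_w$, it remains to show that a function of this form is a point of $\cM^T$ if and only if $\varphi'$ is a point of $\cM'$.
The function $\psi$ is positively homogeneous, and by \eqref{eq:sum},
\[
\psi(m +_\cC m') - \psi(m) - \psi(m') =
\begin{cases}
w_q^+ \delta_q &\text{if}\ q \notin \cC,\\
(w_q^+ - w_q) \delta_q &\text{if}\ q \in \cC.
\end{cases}
\]
Both $\delta_q \geq 0$ and $\varphi'(m +_\cC m')$ depend only on $\cC \setminus \{q\}$.
When this set is fixed, the minimum of the right-hand side over the possible $\cC \subseteq T$ is $0$.
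So \eqref{eq:point} holds for $\varphi$ if and only if it holds for $\varphi'$.
\end{proof}

\subsection{Detropicalizations and compactifications}

Put $A^T \coloneqq \Span_\Bbbk\{\theta_m \mid m \in \Z^P\} \subseteq K$.
The $\theta_m$ are linearly independent by Lemma \ref{l:leading}, so we may define
\[\nu \colon A^T \to S_{\cM^T}, \qquad \sum_m c_m \theta_m \mapsto \bigoplus_{c_m \neq 0} m.\]

\begin{thm}\label{t:detrop}
Assume that $\Pi$ is graded.
\begin{enumerate}
\item[(1)] If $u$ satisfies $(\dagger)$, then $A^T$ is the coordinate ring of a nonempty affine open subset of $\Proj(R^T) \simeq X(\Delta_\emptyset)$, and $t \mapsto \theta_u s$ gives an isomorphism of graded algebras
\[\bigoplus_{k \geq 0} \Span_\Bbbk\{\theta_m t^k \mid m \in k\hD_\emptyset \cap \Z^P\} \xrightarrow{\ \sim\ } R^T.\]
\item[(2)] The pair $(A^T, \nu)$ is a detropicalization of $\cM^T$ with convex adapted basis $\{\theta_m \mid m \in \Z^P\}$.
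\end{enumerate}
\end{thm}

\begin{proof}
(1) The vector $u$ is constant on the elements covered by $q$, so $h_q(m + ku) = h_q(m) + k h_q(u)$ and
\[\theta_{m + ku} = \theta_m \theta_u^k.\]
Since $m \in k\hD_\emptyset$ is equivalent to $m + ku \in \cO_k$, we obtain the isomorphism.
By ($\dagger$), each $m$ lies in $k\hD_\emptyset$ for large $k$.
Hence $A^T = \bigcup_k \theta_u^{-k} R_k^T$, which is the degree $0$ part of the localization of $R^T$ at $\theta_u s$.

(2) Neither $A^T$ nor $\cM^T$ depends on $\lambda$, and ($\dagger$) holds for $\lambda = r|_{\Pi^\ast}$ and $u = r$.
So $A^T$ is a Noetherian domain of dimension $|P|$ by (1).
The only condition in Definition \ref{d:detrop} that is not now immediate is $\nu(fg) = \nu(f) \star \nu(g)$ for $f, g \neq 0$.
Lemma \ref{l:leading} says that $\varphi_w \circ \nu = v_w$.
Together with \eqref{eq:star}, this gives
\[\varphi_w(\nu(fg)) = v_w(f) + v_w(g) = \varphi_w(\nu(f) \star \nu(g)).\]
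By Proposition \ref{p:points} the $\varphi_w$ are all the points, and points separate the elements of $S_{\cM^T}$.
\end{proof}

\section{Case of marked posets satisfying $(\spadesuit)$}

From now on, $\Pi$ is graded and satisfies ($\spadesuit$).

\subsection{Generators and relations}

\begin{prop}\label{p:presentation}
Suppose that $T = Q$, or that $T = P$ and $(\clubsuit)$ holds.
Then there is an isomorphism of algebras $\cA \to A^T$ sending $\overline{b}$ to $\theta^T_{m_b}$ for every $b \in {\bf B}$.
\end{prop}

\begin{proof}
Define $\Phi \colon \Bbbk[X_p, Y_p \mid p \in P] \to K$ by $\Phi(X_p) \coloneqq \theta_{\hat{e}_p}$ and $\Phi(Y_p) \coloneqq \theta_{-\hat{e}_p}$.
For $q \in P \setminus Q$, the function $h_q$ is linear on $\Z^P$.
For $q_k \in Q$ and $m = \sum_p c_p \hat{e}_p$, we have $m_{p_k} - m_{p_{k+1}} = c_{p_k}$, and so
\begin{equation}\label{eq:orthant}
h_{q_k}(m) = m_{p_{k+1}} + \max\{c_{p_k}, 0\}.
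\end{equation}
Thus all $h_q$ are linear on each orthant for the basis $\{\hat{e}_p\}$, whence $\Phi(b) = \theta_{m_b}$ for $b \in {\bf B}$.
It also follows from \eqref{eq:orthant} that $\Phi(X_{p_k} Y_{p_k})$ equals $1 + z_{q_k}^{-1}$ if $k \leq \ell$, and equals $1$ if $k = \ell + 1$.

For $q \in Q$, the monomial $Z_q$ lies in ${\bf B}$ and $m_{Z_q} = -e_q$.
We have $h_{q'}(-e_q) = 0$ unless $q$ is the only element covered by $q'$, and by our hypothesis no such $q'$ lies in $T$.
Therefore $\Phi(Z_q) = \theta_{-e_q} = z_q^{-1}$, and $\Phi$ kills every $g_p$.

Finally, $\overline{\bf B}$ spans $\cA$.
Indeed, give $X_p$ and $Y_p$ the weight $N - r(p)$, where $N$ exceeds all ranks; then $g_p$ rewrites $X_p Y_p$ in terms of monomials of smaller weight.
So $\Phi$ induces a homomorphism on $\cA$ that sends the spanning family $(\overline{b})_{b \in {\bf B}}$ to the basis $(\theta_{m_b})_{b \in {\bf B}}$ of $A^T$, and this is an isomorphism onto $A^T$.
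\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Proposition \ref{p:presentation} and Theorem \ref{t:detrop} (2) give the assertion for $\cM^Q$, and for $\cM$ under ($\clubsuit$).

Suppose that ($\clubsuit$) fails.
Then some $q' \in P$ covers exactly one element $q$, and $q = q_k \in Q$.
Put $p \coloneqq p_k$.
By Proposition \ref{p:points} with $w = e_q + e_{q'}$, the function $\varphi(m) = m_{q'} - h_q(m)$ is a point of $\cM$.
If a valuation $\cA \to S_\cM$ sent each $\overline{b}$ to $m_b$, then the relation $X_p Y_p = 1 + Z_q$ would give
\[-1 = \varphi(\hat{e}_p) + \varphi(-\hat{e}_p) \geq \min\{\varphi(0), \varphi(-e_q)\} = 0,\]
which is absurd.
\end{proof}

\begin{ex}\label{e:counter}
Consider the poset $\hat{0} \lessdot p_1, p_2 \lessdot q \lessdot q' \lessdot \hat{1}$ with $\Pi^\ast = \{\hat{0}, \hat{1}\}$.
It satisfies the hypotheses of \cite[Theorem 1.1]{FH2}, but not ($\clubsuit$).
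The sums of $e_{p_1}$ and $-e_{p_1}$ in the charts $\emptyset$, $\{q\}$ and $\{q, q'\}$ are $0$, $-e_q$ and $-e_q - e_{q'}$.
The relation $X_{p_1} Y_{p_1} = 1 + Y_q$ of $\cA$ misses the third one, whereas in $A^P$ we have
\[\theta_{e_{p_1}} \theta_{-e_{p_1}} = 1 + \theta_{-e_q} + \theta_{-e_q - e_{q'}}.\]
\end{ex}

\subsection{Compactifications and their Cox rings}

\begin{proof}[Proof of Theorem \ref{t:2}]
Take $T = Q$.
By Proposition \ref{p:presentation}, Theorem \ref{t:detrop} (1) and Proposition \ref{p:Ehrhart}, we have $\cA^{\hD} \simeq R^Q \simeq \Bbbk[\Delta_\emptyset]$ as graded algebras, and $\Spec(\cA)$ is the open subset $t \neq 0$ of $\Proj(\cA^{\hD})$.
This is (1).
Part (2) is now Theorem \ref{t:degeneration}, since $\hD_\cC$ is a lattice translate of $\Delta_\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Theorem \ref{t:2} (1), we only have to count the facets of $\Delta_\emptyset$ (see \cite{Peg} for marked order polytopes in general).
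The polytope is defined by $x_p \leq x_q$ for the covers $p \lessdot q$ with an unmarked end.
Marked elements of equal rank carry the same value, so the distinct inequalities are: two lower bounds for $x_q$ if $q \in Q$, one lower bound if $q \in P \setminus Q$, and one constant upper bound for $x_p$ if $p \in P^{\rm top}$.
There are $|Q| + |P| + |P^{\rm top}|$ of them.

All of them hold at $u$ with slack at least $1$.
Each defines a facet, because we can move $u$ to a point of $\Delta_\emptyset$ at which it alone is an equality.
If $p$ and $q$ are both unmarked, replace $u_p$ and $u_q$ by their average.
If $q$ is marked, raise $u_p$ to $\lambda_q$, and raise the coordinates of the unmarked elements covering $p$ by $1/2$.
The case of marked $p$ is symmetric.
\end{proof}

\section{Case of Gelfand--Tsetlin posets}

We use the labeling of \cite{FH2}, in which $q_{i,j}$ has rank $i$.
In both types, the elements of a given positive rank, listed by increasing $j$, form one row, and $P^{\rm top} = \{q_{2i-1, n+1-i} \mid 1 \leq i \leq n\}$.

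In type $C_n$, the unmarked elements are the $q_{i,j}$ with $1 \leq j \leq n$ and $1 \leq i \leq 2n+1-2j$.
Those of rank $1$ cover only marked elements.
Every other one covers exactly $q_{i-1,j}$ and $q_{i-1,j+1}$, where the latter may be marked.
Hence $P \setminus Q$ consists of the $n$ elements of rank $1$.

In type $A_n$, the unmarked elements are the $q_{i,j}$ with $1 \leq j \leq n$ and $n+1-j \leq i \leq 2n+1-2j$.
The $n$ elements with $i + j = n+1$ form a chain starting just above the marked minimum, and each of them covers only its predecessor.
They make up $P \setminus Q$, since the other unmarked elements cover two elements as in type $C$.

In both types no element of $P \setminus Q$ covers an element of $Q$, so ($\spadesuit$) and ($\clubsuit$) hold.
Thus $\cA$ is a detropicalization of $\cM$ itself.
Under ($\dagger$), the variety $X_\cA(\hD)$ is the toric variety of the Gelfand--Tsetlin polytope.
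Its Cox ring has $(|P| - n) + |P| + n = 2|P|$ variables, that is, $2n^2$ in type $C_n$ and $n(n+1)$ in type $A_n$, as found in \cite{FH2}.

\begin{ex}
In type $C_2$, the isomorphism of Proposition \ref{p:presentation} is given by
\begin{align*}
X_{1,1} &= z_{1,1}(1 + z_{2,1}^{-1}), & X_{2,1} &= z_{2,1}(1 + z_{3,1}^{-1}), & X_{3,1} &= z_{3,1},\\
Y_{1,1} &= z_{1,1}^{-1}, & Y_{2,1} &= z_{2,1}^{-1}, & Y_{3,1} &= z_{3,1}^{-1},
\end{align*}
and $X_{1,2} = Y_{1,2}^{-1} = z_{1,1} z_{1,2} (1 + z_{2,1}^{-1})$.
One reads off the relations $X_{1,1} Y_{1,1} = 1 + Y_{2,1}$ and $X_{2,1} Y_{2,1} = 1 + Y_{3,1}$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin, and A.~M.~Kasprzyk, Minkowski polynomials and mutations, SIGMA 8 (2012), 094.

\bibitem{And} D.~Anderson, Okounkov bodies and toric degenerations, Math.\ Ann.\ 356 (2013), 1183--1202.

\bibitem{ABS} F.~Ardila, T.~Bliem, and D.~Salazar, Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes, J.\ Combin.\ Theory Ser.\ A 118 (2011), 2454--2462.

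\bibitem{Cox} D.~A.~Cox, The homogeneous coordinate ring of a toric variety, J.\ Algebraic Geom.\ 4 (1995), 17--50.

\bibitem{CLS} D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, Toric Varieties, Grad.\ Stud.\ Math.\ 124, Amer.\ Math.\ Soc., 2011.

\bibitem{EHM} L.~Escobar, M.~Harada, and C.~Manon, Geometric families of degenerations from mutations of polytopes, arXiv:2408.01785.

\bibitem{EHM2} L.~Escobar, M.~Harada, and C.~Manon, A construction of polyptych lattices via a pair of Gorenstein PL cones, arXiv:2609.32549.

\bibitem{FF} X.~Fang and G.~Fourier, Marked chain-order polytopes, European J.\ Combin.\ 58 (2016), 267--282.

\bibitem{FFLP} X.~Fang, G.~Fourier, J.-P.~Litza, and C.~Pegel, A continuous family of marked poset polytopes, SIAM J.\ Discrete Math.\ 34 (2020), 611--639.

\bibitem{FM} E.~Feigin and I.~Makhlin, Relative poset polytopes and semitoric degenerations, arXiv:2112.05894.

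\bibitem{Fuj} N.~Fujita, Newton--Okounkov polytopes of flag varieties and marked chain-order polytopes, Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B 10 (2023), 452--481.

\bibitem{FH1} N.~Fujita and A.~Higashitani, Newton--Okounkov bodies of flag varieties and combinatorial mutations, Int.\ Math.\ Res.\ Not.\ (2021), 9567--9607.

\bibitem{FH2} N.~Fujita and A.~Higashitani, Polyptych lattices and marked chain-order polytopes, arXiv:2603.21588.

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, Canonical bases for cluster algebras, J.\ Amer.\ Math.\ Soc.\ 31 (2018), 497--608.

\bibitem{Hig} A.~Higashitani, Two poset polytopes are mutation-equivalent, arXiv:2002.01364.

\bibitem{Ilt} N.~O.~Ilten, Mutations of Laurent polynomials and flat families with toric fibers, SIGMA 8 (2012), 047.

\bibitem{Mak} I.~Makhlin, Chain-order polytopes: toric degenerations, Young tableaux and monomial bases, arXiv:2211.03499.

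\bibitem{PT} M.~Pabiniak and S.~Tolman, Symplectic cohomological rigidity via toric degenerations, preprint, 2020.

\bibitem{Peg} C.~Pegel, The face structure and geometry of marked order polyhedra, Order 35 (2018), 467--488.

\bibitem{Sta} R.~P.~Stanley, Two poset polytopes, Discrete Comput.\ Geom.\ 1 (1986), 9--23.

\end{thebibliography}
\end{document}
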